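\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Badly approximable points on affine subspaces]{Badly approximable points on affine subspaces and the failure of inheritance}
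\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that bad approximability, unlike extremality, obeys no inheritance principle. For all $1\le k<n$, a $k$-dimensional affine subspace of $\R^n$ can contain exactly one badly approximable point, or a set of them of any Hausdorff dimension in $[0,k]$. Such points can also have full dimension everywhere in the subspace and miss a nondegenerate submanifold. The proofs use a two-parameter diagonal action on lattices.
\end{abstract}

\maketitle

\section{Introduction}

A vector $\y\in\R^n$ is called badly approximable if
\begin{equation}\label{eq: bad}
\inf\big\{|\langle\q,\y\rangle+p|\cdot|\q|^n \;\big|\; \q\in\Z^n\setminus\{0\},\ p\in\Z\big\}>0,
\end{equation}
where $|\cdot|$ is the supremum norm. We write $\Bad$ for the set of such vectors. By Khintchine's transference principle, simultaneous approximation leads to the same set. It has Lebesgue measure zero, but it is winning for Schmidt's game and so has full Hausdorff dimension \cite{Sch}.

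Davenport \cite{Dav} asked in 1964 whether the parabola contains badly approximable points. This was settled by Badziahin and Velani \cite{BV}. Beresnevich \cite{Be} and Yang \cite{Y} proved that $\Bad$ has full dimension in nondegenerate analytic and smooth submanifolds of $\R^n$ respectively, and winning properties on curves were obtained in \cite{ABV,BNY}. Here a submanifold $\MM$ of an affine subspace $\LL$ is nondegenerate in $\LL$ if, at almost every point, the partial derivatives of a parameterization span the linear part of $\LL$.

When $\LL$ is a proper subspace, its own arithmetic comes into play. For Diophantine exponents this is governed by the inheritance principle of Kleinbock. Let $\omega(\y)$ be the supremum of those $v$ for which $|\langle\q,\y\rangle+p|<|\q|^{-v}$ has infinitely many integer solutions.

\begin{theorem}[{\cite[Theorem 0.3]{K2}}]
Let $\MM$ be nondegenerate in $\LL$. Then $\omega(\y)=\inf_{\LL}\omega$ for almost every $\y\in\LL$, and also for almost every $\y\in\MM$.
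\end{theorem}

Thus one point of $\LL$ which is not well approximable forces an abundance of such points, in $\LL$ and in all its nondegenerate submanifolds. Similar statements hold for strong extremality \cite{K1} and for singular vectors \cite{K3}. Since $\Bad$ is a null set, its analogue is the following.

\begin{question}\label{question}
Suppose that $\LL$ contains a badly approximable point. Does $\Bad\cap\LL$ have full dimension in $\LL$? Does every nondegenerate submanifold of $\LL$ meet $\Bad$?
\end{question}

The known results on lines in the plane point to a positive answer. Consider the line $y=ax+b$ and the condition
\begin{equation}\label{eq: abv}
\liminf_{q\to\infty}\;q^{2-\epsilon}\max\big(\dist(qa,\Z),\dist(qb,\Z)\big)>0 .
\end{equation}
If the line meets $\Bad$, then \eqref{eq: abv} holds with $\epsilon=0$. If \eqref{eq: abv} holds with some $\epsilon>0$, then $\Bad$ is winning on the line by a theorem of An, Beresnevich and Velani \cite{ABV}; see also \cite{BV}. For lines parallel to an axis, $\epsilon=0$ already gives full dimension \cite{BPV}. To our knowledge Question \ref{question} has remained open even for $n=2$. We answer both of its parts in the negative.

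\begin{theorem}\label{thm: main}
Let $1\le k<n$.
\begin{enumerate}
\item[(a)] Some $k$-dimensional affine subspace of $\R^n$ contains exactly one badly approximable point.
\item[(b)] For every $\delta\in[0,k]$ there is a $k$-dimensional affine subspace $\LL$ of $\R^n$ such that $\Bad\cap\LL$ is nonempty and has Hausdorff dimension $\delta$.
\item[(c)] For every compact nowhere dense $Z\subset\R^k$ there is an affine embedding $\f\colon\R^k\to\R^n$ such that $\f^{-1}(\Bad)$ has dimension $k$ in every nonempty open set and is disjoint from $Z$.
\end{enumerate}
\end{theorem}

If $k\ge2$ and $Z$ is a sphere, then $\f(Z)$ in (c) is analytic and nondegenerate in $\f(\R^k)$. So the second part of Question \ref{question} fails even when the first part holds.

The main work lies in showing that badly approximable points survive on subspaces which sit exactly on the borderline $\epsilon=0$. For this we identify all obstructions. Put $r=n-k$. For an affine function $P$ on $\R^k$, let $\|P\|$ be the largest absolute value of its $k+1$ coefficients. After a permutation of coordinates, every $k$-dimensional affine subspace is the image of a map
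\begin{equation}
\f_A(\x)=\big(\x,A_1(\x),\ldots,A_r(\x)\big),
\end{equation}
where $A=(A_1,\ldots,A_r)$ is a tuple of affine functions. Set $\Bad(A)=\f_A^{-1}(\Bad)$. We identify $p\in\Z^{k+1}$ with the function $p_0+p_1x_1+\dots+p_kx_k$, and for $\vv=(p,\q)\in\Z^{k+1}\times\Z^r$ we put
\begin{equation}
P_\vv=p+q_1A_1+\dots+q_rA_r .
\end{equation}
The rational hyperplanes which pass very close to the whole subspace are recorded by
\begin{equation}
\EE(A)=\big\{\vv \;\big|\; \q\ne0,\ \|P_\vv\|\le\tfrac14|\q|^{-(n-1/2)}\big\}.
\end{equation}
The points which keep away from them form the sets
\begin{equation}
G_c(A)=\big\{\x \;\big|\; |\q|^n|P_\vv(\x)|\ge c\ \text{ for all }\vv\in\EE(A)\big\},\qquad G(A)=\bigcup_{c>0}G_c(A).
\end{equation}
We call $A$ \emph{sparse}, with threshold $Q_0\ge1$, if for every $Q\ge Q_0$ any two integer solutions of
\begin{equation}\label{eq: sparse}
|\q|\le Q,\qquad \|P_\vv\|\le Q^{-(n-1/2)}
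\end{equation}
are linearly dependent.

\begin{remark}\label{rem: hyperplane}
If $r=1$, then every $A$ is sparse with threshold $5$. Indeed, for two solutions $\vv=(p,q)$ and $\vv'=(p',q')$ of \eqref{eq: sparse}, the function $q'P_\vv-qP_{\vv'}=q'p-qp'$ has integer coefficients of size at most $2Q^{-1/2}<1$, so it vanishes. Moreover the only solution with $q=0$ is $\vv=0$.
\end{remark}

Hyperplane absolute winning (HAW) sets are reviewed in \S3.

\begin{theorem}\label{thm: structure}
If $A$ is sparse, in particular if $\f_A(\R^k)$ is any hyperplane, then there is a HAW set $W\subset\R^k$ such that
\begin{equation}
\Bad(A)=W\cap G(A).
\end{equation}
\end{theorem}

The obstructions can in turn be prescribed at will.

\begin{theorem}\label{thm: realization}
Let $1\le k<n$, let $\ell_1,\ell_2,\ldots$ be arbitrary affine functions on $\R^k$, and put
\begin{equation}\label{eq: S}
S=\big\{\x\in\R^k \;\big|\; \liminf_{i\to\infty}|\ell_i(\x)|>0\big\}.
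\end{equation}
Then there are $A$ and a HAW set $W$ with $W\cap S\subset\Bad(A)\subset S$. If $k=1$, every $F_\sigma$ subset of $\R$ has the form \eqref{eq: S}.
\end{theorem}

Since $\Bad$ is itself an $F_\sigma$ set, this determines, up to intersection with a winning set, all possible traces of $\Bad$ on lines in $\R^n$.

In \S2 and \S3 we cover $G(A)\setminus\Bad(A)$ by thin slabs. The three theorems are proved in \S4, and \S5 treats an explicit example in the plane.

\section{Dynamics}

We use the correspondence between approximation and lattices of \cite{Dani,KM}, with a second parameter that measures the gradient of $P_\vv$. Such a parameter goes back to \cite{BKM} and was applied to badly approximable points in \cite{Be,Y,BNY}.

Set
\begin{equation}
N=n+1,\qquad \gamma=\frac1{2N^3}.
\end{equation}
We fix $R\ge1$, and in this section and the next all points $\x,\y$ lie in $[-R,R]^k$. Distances in $\R^k$ are Euclidean, and $\|A\|=\max_l\|A_l\|$. A large constant $C\ge8$ will be chosen later. Unless stated otherwise, implied constants depend only on $n$ and $R$. They never depend on $C$.

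Index the coordinates of $\R^N$ by $0,\ldots,n$. For integers $t,s\ge0$ define
\begin{equation}
u_{\x,A}\vv=\big(P_\vv(\x),\nabla P_\vv,\q\big),\qquad
g_{t,s}=\diag\big(e^{t+s},\underbrace{e^s,\ldots,e^s}_{k},\underbrace{1,\ldots,1}_{r}\big).
\end{equation}
The linear map $u_{\x,A}$ is unipotent. To a subgroup $\Gamma\subset\Z^N$ with basis $\vv_1,\ldots,\vv_j$ we attach
\begin{equation}\label{eq: w}
\w=g_{t,s}u_{\x,A}\vv_1\wedge\dots\wedge g_{t,s}u_{\x,A}\vv_j .
\end{equation}
Its coordinates $w_I$ are indexed by the $j$-element subsets of $\{0,\ldots,n\}$, and $|\w|=\max_I|w_I|$. For $j=0$ we put $|\w|=1$. We compare $|\w|$ with a barrier which is strictly convex in the rank, a device modeled on \cite[\S5]{EMM}:
\begin{equation}\label{eq: phi}
\varphi(\Gamma;\x,A,t,s)=\log|\w|-\frac{j(t+s)}N-\gamma\binom j2s+Cj(N-j).
\end{equation}

A \emph{failure} of $(\x,A)$ is a triple $(\Gamma,t,s)$ such that $\Gamma$ is primitive and \eqref{eq: phi} is negative. It is a \emph{first failure} if no failure of $(\x,A)$ has smaller $t$. Note that $\varphi=0$ for $j=0$, while $\varphi\ge\big(k-\gamma\binom N2\big)s\ge0$ for $j=N$. Hence every failure has rank between $1$ and $n$.

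\begin{lem}\label{lem: dani}
We have $\Bad(A)\subset G(A)$. If $(\x,A)$ has no failure, then $\x\in\Bad(A)$.
\end{lem}

\begin{proof}
Put $H(\vv)=\max(|\nabla P_\vv|,|\q|)$. This number is either $0$ or at least $1$, and it is comparable to $|(p_1,\ldots,p_k,\q)|$ with constants depending on $A$. Therefore
\begin{equation}\label{eq: badA}
\x\in\Bad(A)\iff\inf_{H(\vv)\ne0}|P_\vv(\x)|\,H(\vv)^n>0 .
\end{equation}
The first claim follows, as $H(\vv)=|\q|$ on $\EE(A)$.

If there is no failure, then taking $j=1$ and $s=0$ gives
\[
\max\big(e^t|P_\vv(\x)|,H(\vv)\big)\ge e^{t/N-nC}\qquad\text{for all }t\ge0,\ \vv\ne0 .
\]
Given $\vv$ with $H(\vv)\ge1$, take the least $t$ with $e^{t/N-nC}>H(\vv)$. Then $|P_\vv(\x)|\ge e^{-t}H(\vv)$ and $e^t\le e^{1+nNC}H(\vv)^N$. So the infimum in \eqref{eq: badA} is at least $e^{-1-nNC}$.
\end{proof}

\begin{lem}\label{lem: basic}
The function $\varphi$ has the following properties.
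\begin{enumerate}
\item[(i)] Changing $t$ by $1$ changes $\varphi$ by at most $1$.
\item[(ii)] If $\dist(\x,\y)\le e^{-t}$ and $\|A-A'\|\le e^{-t-s}$, then
\[
\varphi(\Gamma;\y,A',t,s)=\varphi(\Gamma;\x,A,t,s)+O(1).
\]
\item[(iii)] Fix $\x,A,t,s$ and suppose that $\varphi\ge0$ on all primitive subgroups. Then for any two distinct primitive subgroups of equal rank,
\[
\varphi(\Gamma)+\varphi(\Gamma')\ge\gamma s+2C-O(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Increasing $t$ by $1$ multiplies $|\w|$ by a factor in $[1,e]$, which gives (i).

For (ii), let $P'_\vv$ be the function attached to $A'$. Then
\begin{align*}
P'_\vv(\y)&=P_\vv(\x)+\langle\nabla P_\vv,\y-\x\rangle+\sum_lq_l(A'_l-A_l)(\y),\\
\nabla P'_\vv&=\nabla P_\vv+\sum_lq_l\nabla(A'_l-A_l).
\end{align*}
Hence $g_{t,s}u_{\y,A'}(g_{t,s}u_{\x,A})^{-1}$ is unipotent with entries $O(1)$.

For (iii), let $j$ be the common rank, let $\Gamma_-=\Gamma\cap\Gamma'$, and let $\Gamma_+$ be the smallest primitive subgroup containing $\Gamma+\Gamma'$. Their ranks are $j-d$ and $j+d$ with $d\ge1$. In any Euclidean structure, the product of the covolumes of $\Gamma_-$ and $\Gamma_+$ is at most the product of the covolumes of $\Gamma$ and $\Gamma'$ \cite[Lemma 5.6]{EMM}. Inserting this in \eqref{eq: phi}, we get
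\[
0\le\varphi(\Gamma_-)+\varphi(\Gamma_+)\le\varphi(\Gamma)+\varphi(\Gamma')-d^2(\gamma s+2C)+O(1).\qedhere
\]
\end{proof}

A subgroup may be contracted by the diagonal action at all points of a ball at once. The next lemma shows that this cannot be the cause of a first failure.

\begin{lem}\label{lem: transversal}
Let $(\Gamma,t,s)$ be a first failure of $(\x,A)$ with $t\ge1$. Then there is an affine hyperplane $\mathcal H\subset\R^k$ such that
\begin{equation}\label{eq: transversal}
\dist(\y,\mathcal H)\ll e^{-t}\exp\varphi(\Gamma;\y,A,t,s)\qquad\text{for all }\y .
\end{equation}
\end{lem}

\begin{proof}
Let $j$ be the rank of $\Gamma$ and let $\w$ be given by \eqref{eq: w}. Neither $(\Gamma,t-1,s)$ nor $(\Gamma,t-1,s+1)$ is a failure.

Passing to $(t-1,s)$ divides $w_I$ by $e$ if $0\in I$ and leaves the other coordinates unchanged. By \eqref{eq: phi}, the new vector has norm greater than $e^{-j/N}|\w|>|\w|/e$. Hence
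\begin{equation}\label{eq: Iprime}
|w_{I'}|\ge|\w|/e\qquad\text{for some $I'$ with }0\notin I'.
\end{equation}
Passing to $(t-1,s+1)$ multiplies $w_I$ by $e^{\#(I\cap\{1,\ldots,k\})}$. By \eqref{eq: phi}, the new vector has norm greater than $|\w|$. Hence
\begin{equation}\label{eq: I}
|w_I|\ge e^{-k}|\w|\qquad\text{for some $I$ containing some }i\in\{1,\ldots,k\}.
\end{equation}

We claim that there is $J$ with $i\in J$, $0\notin J$ and $|w_J|\gg|\w|$. If $i\in I'$, take $J=I'$. Otherwise, since $\w$ is decomposable, we have the Pl\"ucker relation
\[
w_Iw_{I'}=\sum_{l\in I'\setminus I}\pm\,w_{(I\setminus\{i\})\cup\{l\}}\;w_{(I'\setminus\{l\})\cup\{i\}} .
\]
By \eqref{eq: Iprime} and \eqref{eq: I}, one of the sets $J=(I'\setminus\{l\})\cup\{i\}$ is as claimed.

Let $\w(\y)$ denote \eqref{eq: w} with $\y$ in place of $\x$. Only the $0$th coordinate of $g_{t,s}u_{\y,A}\vv$ depends on $\y$. It is affine in $\y$, and its derivative in $y_i$ is $e^t$ times the $i$th coordinate. Therefore the coordinate of $\w(\y)$ with index $(J\setminus\{i\})\cup\{0\}$ is an affine function whose derivative in $y_i$ is $\pm e^tw_J$. Its zero set $\mathcal H$ satisfies
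\[
\dist(\y,\mathcal H)\ll e^{-t}\,|\w(\y)|/|\w| .
\]
Finally $\varphi(\Gamma;\x,A,t,s)\ge-1$ by Lemma \ref{lem: basic}(i), and \eqref{eq: transversal} follows.
\end{proof}

\section{Nondivergence Outside Slabs}

We first show that points of $G_c(A)$ cannot fail early. This is the only place where Diophantine properties of $A$ are used.

\begin{lem}\label{lem: early}
Let $A$ be sparse with threshold $Q_0$ and let $\x\in G_c(A)$. If $C$ is large enough in terms of $n,R,c,Q_0$, then every failure $(\Gamma,t,s)$ of $(\x,A)$ satisfies
\begin{equation}
t\ge(\gamma s+C)/2 .
\end{equation}
\end{lem}

\begin{proof}
Here implied constants may also depend on $c$ and $Q_0$. Let $t<(\gamma s+C)/2$.

Suppose that $(\Z\vv,t,s)$ is a failure. With $X=e^{(t+s)/N-nC}$ this means that
\begin{equation}\label{eq: rankone}
|\q|<X,\qquad|\nabla P_\vv|<e^{-s}X,\qquad|P_\vv(\x)|<e^{-t-s}X .
\end{equation}
In particular $\|P_\vv\|\ll e^{-s}X$, and so
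\[
\max(1,|\q|)^{n-1/2}\|P_\vv\|\ll e^{-s}\max\big(X,X^{N-1/2}\big)\le e^{t-s/(2N)-nC}\le e^{-C}.
\]
For large $C$ the left side is less than $1/4$. This excludes $\q=0$, because then $\|P_\vv\|\ge1$. Thus $\vv\in\EE(A)$. But \eqref{eq: rankone} gives $|\q|^n|P_\vv(\x)|<e^{-nNC}<c$, a contradiction. This settles rank one.

Now let $\lambda_1\le\dots\le\lambda_N$ be the successive minima of $g_{0,s}u_{\x,A}\Z^N$. The case just treated, applied with $t=0$ and one fixed admissible value of $C$, shows that $\lambda_1\gg e^{s/N}$. Next,
\[
|g_{0,s}u_{\x,A}\vv|\asymp\max\big(e^s\|P_\vv\|,|\q|\big),
\]
and the right side is at least $1$ for $\vv\ne0$. It is at most $Q=e^{s/(N-1/2)}$ exactly when \eqref{eq: sparse} holds. Since $A$ is sparse, we obtain
\[
\lambda_2\gg Q\ge e^{s/N+N\gamma s}.
\]
By Minkowski's second theorem, a subgroup of rank $j$ has $|\w|\gg\lambda_1\lambda_2^{j-1}$ at $t=0$. Hence for $2\le j\le n$ and large $C$,
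\[
\varphi(\Gamma;\x,A,0,s)\ge(j-1)\Big(N-\frac j2\Big)\gamma s+Cj(N-j)-O(1)\ge\gamma s+C .
\]
By Lemma \ref{lem: basic}(i), $(\Gamma,t,s)$ is not a failure.
\end{proof}

By a \emph{slab of width} $\rho>0$ we mean the closed $\rho$-neighborhood of an affine hyperplane of $\R^k$. Put $K=17N^3$. Let $\tau\ge1$ be an integer, $B\subset[-R,R]^k$, and let $U$ be a set of tuples $A$. We say that $(B,U)$ is $\tau$-\emph{small} if
\[
\diam B\le e^{-\tau}\qquad\text{and}\qquad\diam U\le e^{-K\tau}.
\]

\begin{prop}\label{prop: slabs}
Let $c,Q_0,\kappa,\epsilon,\tau_0$ be positive. To every $\tau$ and every $\tau$-small pair $(B,U)$ one can attach a finite family $\SSS(\tau,B,U)$ of slabs so that the following hold.
\begin{enumerate}
\item[(i)] The widths $\rho$ of these slabs satisfy $\sum\rho^\kappa\le\epsilon e^{-\kappa\tau}$.
\item[(ii)] Let $A$ be sparse with threshold $Q_0$ and let $\x\in G_c(A)\setminus\Bad(A)$. Then there is $\tau\ge\tau_0$ such that $\x$ lies in a slab of $\SSS(\tau,B,U)$ for every $\tau$-small pair with $\x\in B$ and $A\in U$.
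\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be large in terms of $n$, $R$ and the five given constants, and put
\[
m(s)=\lceil(\gamma s+C)/8\rceil\le(\gamma s+C)/4 .
\]
Fix $\tau$ and a $\tau$-small pair $(B,U)$. Take $1\le j\le n$ and $s\ge0$ with $m(s)\le\tau$, and put $t=\tau+m(s)$. Then $t\le2\tau$ and $s\le16N^3\tau$, so that $\diam U\le e^{-t-s}$. Let $D_{j,s}$ be the set of $\y\in B$ such that, for some $A'\in U$, the pair $(\y,A')$ has a first failure $(\Gamma',t,s)$ with $\Gamma'$ of rank $j$.

We claim that $D_{j,s}$ lies in one slab of width $O(e^{-t})$. We may assume that it contains a point $\x$, with corresponding $A$ and $\Gamma$. Let $\y$ be any point of $D_{j,s}$, with corresponding $A'$ and $\Gamma'$. By Lemma \ref{lem: basic}(i) and (ii),
\[
\varphi(\Gamma;\x,A,\tau,s)+\varphi(\Gamma';\x,A,\tau,s)\le2m(s)+O(1)\le\frac{\gamma s+C}2+O(1).
\]
Since $\tau<t$, the pair $(\x,A)$ has no failure at $(\tau,s)$. As $C$ is large, Lemma \ref{lem: basic}(iii) forces $\Gamma'=\Gamma$. Now Lemma \ref{lem: basic}(ii) gives
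\[
\varphi(\Gamma;\y,A,t,s)\le\varphi(\Gamma;\y,A',t,s)+O(1)\le O(1),
\]
and the claim follows from Lemma \ref{lem: transversal}.

Let $\SSS(\tau,B,U)$ consist of these slabs, one for each $(j,s)$. Then
\[
\sum\rho^\kappa\ll_\kappa e^{-\kappa\tau}\sum_{s\ge0}e^{-\kappa m(s)}\ll_\kappa e^{-\kappa\tau}e^{-\kappa C/8},
\]
which gives (i).

Let $\x$ and $A$ be as in (ii). By Lemma \ref{lem: dani} there is a first failure $(\Gamma,t,s)$, say of rank $j$. By Lemma \ref{lem: early} we have $t\ge2m(s)$. So $\tau=t-m(s)$ satisfies $\tau\ge m(s)\ge C/8\ge\tau_0$, and $\x\in D_{j,s}$ for every $\tau$-small pair with $\x\in B$ and $A\in U$.
\end{proof}

\begin{remark}
The slabs at level $\tau$ depend on $A$ only through an approximation of it. This will allow us to construct a subspace and a badly approximable point on it at the same time.
\end{remark}

HAW sets were introduced in \cite{BFKRW}. We use their description by the hyperplane potential game, which has parameters $\beta\in(0,1)$ and $\kappa>0$. Bob chooses closed balls $B_0\supset B_1\supset\cdots$ in $\R^k$ with radii $\rho_{i+1}\ge\beta\rho_i$. After seeing $B_i$, Alice deletes countably many slabs whose widths satisfy $\sum\rho^\kappa\le(\beta\rho_i)^\kappa$. Given a target set $W$, she wins if $\rho_i\not\to0$, or if the common point of the balls lies in $W$ or in a deleted slab. We will need the following known facts.

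\begin{lem}\label{lem: haw}
\hfill
\begin{enumerate}
\item[(i)] A set $W$ is HAW if and only if Alice has a winning strategy for all $\beta$ and $\kappa$ \cite[Appendix C]{FSU}.
\item[(ii)] Complements of hyperplanes are HAW, and so are countable intersections of HAW sets \cite{BFKRW}.
\item[(iii)] If $W$ is HAW and $F$ is the support of an Ahlfors regular, absolutely decaying measure, then $\dim(W\cap F)=\dim F$ \cite{BFKRW}. This applies to cubes and to products of $k$ copies of a central Cantor set \cite{KLW}.
\end{enumerate}
\end{lem}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm: structure}]
For $c>0$ let $W_c$ be the union of $\Bad(A)$ and the complement of $G_c(A)$. It suffices to show that $W_c$ is HAW. Indeed, $W=\bigcap_iW_{1/i}$ is then HAW, and $W\cap G(A)=\Bad(A)$ by Lemma \ref{lem: dani}.

Let $\beta$, $\kappa$ and $B_0$ be given. Choose $R$ with $B_0\subset[-R,R]^k$, and $\tau_0\ge1$ with $e^{-\tau_0}<2\rho_0$. Apply Proposition \ref{prop: slabs} with $\epsilon=(1-e^{-\kappa})(\beta^2/2)^\kappa$. For each $\tau\ge\tau_0$, Alice deletes the family $\SSS(\tau,B_i,\{A\})$ at the first turn $i$ with $2\rho_i\le e^{-\tau}$. Every $\tau$ treated at turn $i$ satisfies $e^{-\tau}<2\rho_i/\beta$. So the widths deleted at this turn satisfy
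\[
\sum\rho^\kappa\le\frac{\epsilon\,(2\rho_i/\beta)^\kappa}{1-e^{-\kappa}}=(\beta\rho_i)^\kappa,
\]
and the move is legal. If $\rho_i\to0$ and the common point of the balls is not in $W_c$, then it lies in a deleted slab by Proposition \ref{prop: slabs}(ii).
\end{proof}

Next we produce prescribed obstructions by a construction of Liouville type.

\begin{lem}\label{lem: construction}
Fix positive numbers $\delta_1,\delta_2,\ldots$, and let $\ell_1,\ell_2,\ldots$ be affine functions on $\R^k$ with $\ell_i(0)\ne0$. There are affine functions $a,a^{(0)},a^{(1)},\ldots$ with $a(0)\notin\Q$, and pairs $(p^{(i)},q_i)\in\Z^{k+1}\times\Z_{>0}$, with the following properties.
\begin{enumerate}
\item[(i)] $a^{(i)}$ depends only on $\ell_1,\ldots,\ell_i$, and $\|a-a^{(i-1)}\|\le\delta_i$.
\item[(ii)] The functions $P_i=q_ia+p^{(i)}$ satisfy $\|P_i\|\le1$ and $\|q_i^nP_i-\ell_i\|\le1/(Ni)$.
\item[(iii)] Every integer pair $(p,q)$ with $q\ne0$ and $\|qa+p\|\le1/(4|q|)$ is an integer multiple of some $(p^{(i)},q_i)$.
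\end{enumerate}
\end{lem}

\begin{proof}
Put $\epsilon_i=\min\big(1/(Ni),|\ell_i(0)|/2\big)$. Let $a^{(0)}$ be the constant with continued fraction $[0;1,1,\ldots]$. Suppose that $a^{(i-1)}$ is defined and that all but finitely many partial quotients of $a^{(i-1)}(0)$ equal $1$.

Take a large index $h$, beyond all indices used so far, with $(-1)^h\ell_i(0)>0$. Let $-p_0/q$ be the $h$th convergent of $a^{(i-1)}(0)$. For $1\le l\le k$ let $p_l$ be an integer nearest to $-q\,\partial_la^{(i-1)}$. Define $a^{(i)}(0)$ by changing the partial quotient of index $h+1$ to $b=\lceil q^{n-1}/|\ell_i(0)|\rceil$, and define the remaining coefficients by
\[
\partial_la^{(i)}=-p_l/q+q^{-N}\partial_l\ell_i .
\]
Then $q^n(qa^{(i)}+p)$ has the same gradient as $\ell_i$, and its constant term is $(-1)^hq^{n-1}/(b+\theta)$ with $0<\theta<2$. As $h\to\infty$, this function therefore tends to $\ell_i$, while $a^{(i)}$ tends to $a^{(i-1)}$. We fix $h$ so large that
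\begin{gather*}
\|q^n(qa^{(i)}+p)-\ell_i\|\le\epsilon_i/2,\qquad q\ge(\|\ell_i\|+1)\max\big(1,2/|\ell_i(0)|\big),\\
\|a^{(i)}-a^{(i-1)}\|\le2^{-i}\min\big(\delta_1,\ldots,\delta_i,\ \epsilon_1q_1^{-N},\ldots,\epsilon_{i-1}q_{i-1}^{-N}\big),
\end{gather*}
and set $(p^{(i)},q_i)=(p,q)$.

The limit $a=\lim a^{(i)}$ satisfies (i), and $\|q_i^nP_i-\ell_i\|\le\epsilon_i$. Together with the lower bound for $q_i$, this gives (ii) and
\begin{equation}\label{eq: ratio}
\|P_i\|\le q_i|P_i(0)| .
\end{equation}

Let $(p,q)$ be as in (iii), with $q>0$. Then $|a(0)+p_0/q|\le1/(4q^2)$. By Legendre's theorem $-p_0/q$ is a convergent of $a(0)$, and the following partial quotient is greater than $1$. Hence $(p_0,q)=m(p_0^{(i)},q_i)$ for some $i$ and some integer $m\ge1$. By \eqref{eq: ratio},
\[
\|mP_i\|\le q_i\,|qa(0)+p_0|\le1/4 .
\]
So $p-mp^{(i)}=(qa+p)-mP_i$ has integer coefficients of size at most $1/2$, and it vanishes.
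\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: realization}]
Adding to $\ell_i$ a constant of size at most $1/i$ does not change $S$, so we may assume that $\ell_i(0)\ne0$. Let $A_1=a$ be given by Lemma \ref{lem: construction} with $\delta_i=1$. If $r\ge2$, let $A_2,\ldots,A_r$ be constants. By the Borel--Cantelli Lemma, for almost every choice of them there is $c_0>0$ such that
\begin{equation}\label{eq: generic}
|P_\vv(0)|\ge c_0|\q|^{-r-1/4}\qquad\text{whenever }\q\notin\Z\times\{0\}^{r-1}.
\end{equation}
We make such a choice. Since $r+1/4<n-1/2$, no vector covered by \eqref{eq: generic} solves \eqref{eq: sparse} when $Q$ is large, and only finitely many such vectors lie in $\EE(A)$. By the argument of Remark \ref{rem: hyperplane}, $A$ is sparse. By Lemma \ref{lem: construction}(iii), all other elements of $\EE(A)$ are integer multiples of the vectors $\vv_i=(p^{(i)},q_i,0,\ldots,0)$.

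By Lemma \ref{lem: construction}(ii) we have $H(\vv_i)=q_i$ and
\begin{equation}\label{eq: limit}
q_i^nP_i(\x)-\ell_i(\x)\to0\qquad\text{for every }\x\in\R^k .
\end{equation}
In view of \eqref{eq: badA}, this gives $\Bad(A)\subset S$. Conversely, let $W'$ be the set where no $P_\vv$ with $\vv\ne0$ vanishes. None of these functions is identically zero, so $W'$ is HAW. From \eqref{eq: limit} and the description of $\EE(A)$ we get $W'\cap S\subset G(A)$. The first assertion now follows from Theorem \ref{thm: structure}.

Finally let $k=1$, and let $S$ be the union of closed sets $S_1\subset S_2\subset\cdots$. Put $d_i(z)=\min(1,\dist(z,S_i))$. Choose a set $Z_i\subset\R\setminus S_i$, finite on each compact subset of $\R\setminus S_i$, such that the intervals $|x-z|<d_i(z)/(2i)$ with $z\in Z_i$ cover $\R\setminus S_i$. List the functions
\[
\ell_{i,z}(x)=2(x-z)/d_i(z),\qquad i\ge1,\ z\in Z_i,
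\]
in one sequence, together with infinitely many copies of the constant $1$.

If $x\notin S$, then for every $i$ there is $z$ with $|\ell_{i,z}(x)|<1/i$. On the other hand, $|\ell_{i,z}(x)|<1$ implies that $x\notin S_i$, $|x-z|\le1/2$ and $d_i(z)\ge2d_i(x)/3$. For given $x\in S$ this leaves finitely many pairs $(i,z)$. Hence \eqref{eq: S} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
(a) It is enough to treat $k=n-1$, since we may then pass to any subspace of the hyperplane through its badly approximable point. We construct this point $\x_0$ and the function $A=a$ together.

Suppose a cube in $\R^k$ is divided into $M^k$ equal subcubes. A slab whose width is at most the side of a subcube meets at most $c_kM^{k-1}$ of them, where $c_k\ge1$ depends only on $k$. Fix an integer $M\ge4c_k^2$. For $\tau\ge1$ let $\nu(\tau)\ge1$ be the least $\nu$ with $\sqrt k\,M^{-\nu}\le e^{-\tau}$, so that
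\begin{equation}\label{eq: nu}
M^{-\nu}\le e^{-\tau}<\sqrt k\,M^{1-\nu}\qquad\text{if }\nu(\tau)=\nu .
\end{equation}
Apply Proposition \ref{prop: slabs} with
\[
R=c=\tau_0=1,\qquad Q_0=5,\qquad\kappa=1/2,\qquad\epsilon=1/(6kM),
\]
and put $\delta_\nu=M^{-K\nu}/2$. Fix a sequence $(\psi_\nu)$ which lists every affine function with rational coefficients and nonzero constant term infinitely often.

We choose closed cubes $[0,1]^k=E_0\supset E_1\supset\cdots$, where $E_\nu$ has side $M^{-\nu}$. Once $E_\nu$ is chosen, with $\nu\ge1$, we carry out step $\nu$:
\begin{itemize}
\item Let $U_\nu$ be the closed ball of radius $\delta_\nu$ about $a^{(\nu-1)}$. For every $\tau$ with $\nu(\tau)=\nu$, the pair $(E_\nu,U_\nu)$ is $\tau$-small, and we \emph{mark} all slabs of $\SSS(\tau,E_\nu,U_\nu)$.
\item Put $\ell_\nu=\psi_\nu$ if $|\psi_\nu|\ge2$ on $E_\nu$, and $\ell_\nu=2$ otherwise. By Lemma \ref{lem: construction}(i), this determines $a^{(\nu)}$.
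\end{itemize}

Let $\Phi_\nu$ be the sum of $(\rho M^\nu)^{1/2}$ over the slabs which are marked at steps up to $\nu$ and meet $E_\nu$, where $\rho$ denotes the width. We choose the cubes so that
\begin{equation}\label{eq: potential}
\Phi_\nu\le M^{-1/2}.
\end{equation}
We have $\Phi_0=0$. Assume \eqref{eq: potential}. Then each slab counted in $\Phi_\nu$ has width at most $M^{-\nu-1}$. So the contribution of these slabs to $\Phi_{\nu+1}$, averaged over the $M^k$ choices of $E_{\nu+1}$, is at most $c_kM^{-1/2}\Phi_\nu\le\Phi_\nu/2$. Choose $E_{\nu+1}$ so that the contribution is at most this average. By Proposition \ref{prop: slabs}(i) and \eqref{eq: nu}, the slabs marked at step $\nu+1$ add at most $3\epsilon(\sqrt k\,M)^{1/2}\le M^{-1/2}/2$. This proves \eqref{eq: potential} for $\nu+1$.

Let $\x_0$ be the common point of the cubes, and let $a=\lim a^{(\nu)}$. By \eqref{eq: potential}, $\x_0$ lies in no marked slab, since the term of such a slab would tend to infinity. We have $|\ell_\nu(\x_0)|\ge2$, and so $q_\nu^n|P_\nu(\x_0)|\ge1$ for all $\nu$ by Lemma \ref{lem: construction}(ii). Then Lemma \ref{lem: construction}(iii) shows that $\x_0\in G_1(a)$. Moreover $a\in U_\nu$ for all $\nu$, and $a$ is sparse with threshold $5$. By Proposition \ref{prop: slabs}(ii) we conclude that $\x_0\in\Bad(a)$.

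Now let $\y\in\R^k$ with $\y\ne\x_0$, and let $\eta>0$. Some member $\psi$ of our sequence has $|\psi(\x_0)|>2$ and $|\psi(\y)|<\eta$. Then $\ell_\nu=\psi$ for infinitely many $\nu$. By \eqref{eq: limit} and \eqref{eq: badA}, $\y\notin\Bad(a)$.

(b) The case $\delta=0$ follows from (a). For $\delta>0$ let $F=F_1^k$, where $F_1\subset[0,1]$ is the central Cantor set of dimension $\delta/k$, or $F_1=[0,1]$ if $\delta=k$. Let $(\ell_i)$ list, infinitely often each, the affine functions with rational coefficients whose absolute value exceeds $1$ on $F$. If $\z\notin F$, then $z_l\notin F_1$ for some $l$. A large multiple of $x_l-z_l$ is then a limit of functions from the list, and it vanishes at $\z$. Hence the set \eqref{eq: S} equals $F$. By Theorem \ref{thm: realization} and Lemma \ref{lem: haw}(iii), there is $A$ with $\dim\Bad(A)=\dim F=\delta$.

(c) Let $\y_1,\y_2,\ldots$ be points outside $Z$ which are dense in $\R^k$. We choose closed balls $B_i$ centered at $\y_i$ so that every $\z\in Z$ lies on a hyperplane disjoint from $S_i=B_1\cup\dots\cup B_i$.

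Suppose this is done for $i-1$, with $S_0$ empty. Given $\z\in Z$, take a hyperplane through $\z$ which misses $S_{i-1}$. We may assume that it misses $\y_i$ too: this is automatic if $k=1$, and is achieved by a slight tilt if $k\ge2$. The parallel hyperplanes through points near $\z$ then miss both $S_{i-1}$ and a small ball about $\y_i$. As $Z$ is compact, one ball $B_i$ serves for all $\z$.

By compactness again, for each $i$ there is a finite nonempty family of affine functions, all of absolute value at least $1$ on $S_i$, such that at every point of $Z$ one of them has absolute value less than $1/i$. List these families one after another. The resulting set \eqref{eq: S} contains every $B_i$ and is disjoint from $Z$. Every nonempty open set contains a cube lying in some $B_i$. So (c) follows from Theorem \ref{thm: realization} and Lemma \ref{lem: haw}(iii).
\end{proof}

\section{A Special Case}

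In the plane, the point in Theorem \ref{thm: main}(a) can be named, and the argument becomes elementary.

\begin{theorem}
For all $a$ in a dense $G_\delta$ subset of $\R$, the point $(\sqrt[3]2,\sqrt[3]4)$ is the only badly approximable point on the line of slope $a$ through it.
\end{theorem}

\begin{proof}
Put $\theta=\sqrt[3]2$. The point $(\theta,\theta^2)$ satisfies \eqref{eq: bad} because nonzero elements of $\Z[\theta]$ have norm at least $1$ in absolute value.

Consider the unit $\eta=\theta-1\in(0,1)$, and write $\eta^m=p_m+q_m\theta+r_m\theta^2$ with integer coefficients. Let $\zeta=e^{2\pi i/3}$. The conjugate $\eta'=\zeta\theta-1$ has modulus $\eta^{-1/2}$, and
\[
(\eta')^m-\eta^m=q_m(\zeta-1)\theta+r_m(\zeta^2-1)\theta^2 .
\]
The right side is the image of $(q_m,r_m)$ under a real linear isomorphism of $\R^2$ onto $\mathbb C$. Hence $|(q_m,r_m)|^2\asymp\eta^{-m}$. No positive power of $\eta'$ is real, for it would be a unit of $\Q(\zeta\theta)\cap\R=\Q$. Therefore the ratios $-q_m/r_m$ with $r_m\ne0$ are dense in $\R$.

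Put $b_m(a)=\eta^{-m}(q_m+r_ma)$. By the above, for every open interval $J$ and every $m_0$, the set of $a$ with $b_m(a)\in J$ for some $m\ge m_0$ is open and dense. So for $a$ in a dense $G_\delta$ set the sequence $b_m(a)$ is dense in $\R$. At the point $(\theta+z,\theta^2+az)$ we have
\[
\big|p_m+q_m(\theta+z)+r_m(\theta^2+az)\big|\cdot|(q_m,r_m)|^2\asymp|1+zb_m(a)| .
\]
If $z\ne0$, the right side takes arbitrarily small values, and \eqref{eq: bad} fails.
\end{proof}

\begin{remark}
Theorems \ref{thm: main} and \ref{thm: realization} hold in every codimension, but in codimension greater than $1$ we have proved Theorem \ref{thm: structure} only for sparse $A$. We do not know whether this hypothesis can be removed.
\end{remark}

\end{document}
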